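\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\OL{\mathcal{O}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\newcommand{\ev}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{iprob}{Problem}
\newtheorem{ithm}[iprob]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\begin{document}

\title{Triangle groups over totally real fields: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exactly eleven cocompact hyperbolic triangle groups can be conjugated into
$\PSL_2(L)$ for some totally real field $L$. This was conjectured by McMullen
and proved by Calegari and Chen, who used Fourier analysis, bounds for the
Jacobsthal function, and a long computer search. We give a short proof which
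uses none of these. It sorts the triples $(p,q,r)$ by the powers of $2$ and $3$
dividing their entries, and every step can be checked by hand.
\end{abstract}

\maketitle

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\subsection{The main results}

Triangle groups are among the oldest examples of Fuchsian groups. Given integers
$p,q,r\ge 2$ with $1/p+1/q+1/r<1$, the group
$\Delta=\Delta(p,q,r)\subset\PSL_2(\R)$ consists of the even words in the
reflections in the sides of a hyperbolic triangle with angles $\pi/p$, $\pi/q$,
$\pi/r$. Its trace field is the totally real field $K=\Q(x,y,z)$, where
\[x=2\cos(\pi/p),\qquad y=2\cos(\pi/q),\qquad z=2\cos(\pi/r).\]
The matrix entries usually cannot be taken in $K$. The obstruction is the
quaternion algebra $B/K$ spanned by the preimage of $\Delta$ in $\SL_2(\R)$.

\begin{iprob}
Which $\Delta(p,q,r)$ can be written with matrix entries in $K$, or at least in
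some totally real field?
\end{iprob}

Waterman and Maclachlan~\cite{WM} showed that there are finitely many, and found
eleven. McMullen~\cite{Bilu,Curt} named these groups and conjectured that the
list is complete.

\begin{df}
The \emph{Hilbert series} is the following list of unordered triples, or of the
corresponding groups:
\begin{gather*}
(2,4,6),\ (2,6,6),\ (2,6,10),\ (3,4,4),\ (3,6,6),\ (3,10,10),\ (5,6,6),\\
(4,6,12),\ (6,9,18),\ (14,21,42),\ (6,10,15).
\end{gather*}
\end{df}

We give a new proof of the following theorem.

\begin{ithm}[Calegari--Chen \cite{CC}]\label{main}
For a cocompact triangle group $\Delta\subset\PSL_2(\R)$, each of these
conditions implies the others:
\begin{enumerate}
\item $\Delta$ is in the Hilbert series.
\item $\Delta$ is conjugate to a subgroup of $\PSL_2(\OL_K)$.
\item $\Delta$ is conjugate to a subgroup of $\PSL_2(K)$.
\item $\Delta$ is conjugate to a subgroup of $\PSL_2(L)$ with $L$ totally real.
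\item $B$ is split.
\item $B$ is split at every real place of $K$.
\end{enumerate}
\end{ithm}

This contains Conjectures 1.3, 1.4 and 1.6 of \cite{Curt}. McMullen showed that
the first of these also implies his Conjectures 1.5 and 1.8. These say that the
invariant quaternion algebra splits exactly for $\Delta(14,21,42)$, and that
$\mathbf{H}/\Delta$ has a finite cover which is a Kobayashi geodesic curve on a
Hilbert modular variety exactly when $\Delta$ is in the Hilbert series. Like
Calegari and Chen, we rely on \cite{Curt} for these two consequences and for the
explicit integral matrices giving (1)$\Rightarrow$(2). The substance of
Theorem~\ref{main} is the following statement, which we prove from scratch.

\begin{ithm}\label{positive}
Let $p,q,r\ge2$ be integers. The algebraic integer
\[D=x^2+y^2+z^2+xyz-4\]
is totally positive if and only if $(p,q,r)$ is in the Hilbert series.
\end{ithm}

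\subsection{Earlier results on roots of unity}

A Galois conjugate of $D$ is negative when the corresponding conjugate of the
triangle is spherical. McMullen~\cite{Bilu} used equidistribution to find a
spherical conjugate for all but finitely many triples. To find one in every
case, Calegari and Chen first locate a real multiple of $(1/p,1/q,1/r)$ well
inside the spherical region. This takes a twelfth moment calculation and a
machine check of several hundred thousand lines. They pass to a suitable integer
multiple using bounds for the Jacobsthal function, and they treat
$\min(p,q,r)\le 885$ by a search which took $267$ hours on one core.

The problem is also related to Fermat surfaces. We have
$D=16\prod\sin\pi\mu$, where $\mu$ runs over the four numbers
$\frac12(1\pm\frac1p\pm\frac1q\pm\frac1r)$ with an odd number of minus signs.
Total positivity says that the fractional parts of the $k\mu$ add up to $2$ for
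all $k$ prime to $2pqr$. This is the condition for a Hodge class on a Fermat
surface. Its solutions were classified by Aoki~\cite{Aoki}, as conjectured by
Shioda, and include $101$ exceptional Galois orbits (see
\cite[\S1.2]{Terasoma}). Quoting that classification would only move the
difficulty elsewhere, and we make no use of it.

\subsection{The strategy}

Write $(a,b,c)=(1/p,1/q,1/r)$. We work with the classical factorization
\begin{equation}\label{factor}
D=\bigl(x+2\cos\pi(b+c)\bigr)\bigl(x+2\cos\pi(b-c)\bigr).
\end{equation}
Suppose that $D$ is totally positive, and that an automorphism $\sigma$ fixes
$x$ and one of the two factors. That factor appears squared in $D\cdot\sigma D$
and can be discarded, leaving a positivity statement about two angles instead of
three. Only two such statements are needed, and we solve both in
\S\ref{sec:lower}. The first already settles the right-angled and isosceles
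triangles (\S\ref{sec:hilbert}).

A suitable $\sigma$ is available when the highest power of $3$ in the triple
occurs in exactly two entries (\S\ref{sec:shared}). The same holds, up to sign,
for the highest power of $2$, provided it is at least $4$ (\S\ref{sec:two}). In
nearly all other cases we can write down a spherical conjugate. If $N$ is the
least common multiple of $p,q,r$, then integers such as $N/2+2$ or $(2N+1)/3$
have no prime factor $\ell\ge5$ in common with $N$. This is why no bound on gaps
between integers prime to $N$ is required.

Several ingredients are borrowed. The tetrahedron of spherical triangles is used
as in \cite{Bilu}. Moving one angle while fixing the others is the ``twisting''
of \cite[\S4.2]{CC}, and the argument for three odd entries is that of
\cite[\S7]{CC}. Averaging over conjugates is a standard device, found for
example in Cassels~\cite{Cassels}. Beukers and Smyth~\cite{BS} make systematic
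use of the fact that a root of unity $\zeta$ is conjugate to one of $-\zeta$,
$\zeta^2$, $-\zeta^2$.

\subsection{Preliminaries}

We write $\xi\gg0$ if $\xi$ is totally positive. For $t\in\R$, let
$\|t\|\in[0,\frac12]$ be the distance from $t$ to $\Z$, and let $\ev{t}\in[0,1]$
be the distance from $t$ to $2\Z$.

A \emph{multiplier} for a finite set of rational numbers $t$ is an odd integer
$k$ prime to their denominators. The conjugates of a rational polynomial in the
numbers $\cos\pi t$ are obtained by replacing every $t$ by $kt$. By the Chinese
remainder theorem, we may always assume that $k$ is also a multiplier for any
larger finite set, without changing the original values $kt\bmod 2$. Throughout,
$N=\operatorname{lcm}(p,q,r)$, and when a multiplier $k$ is understood we put
\[(\alpha,\beta,\gamma)=(\|ka\|,\|kb\|,\|kc\|).\]

\begin{df}
A triple is \emph{admissible} if $D\gg0$. It is \emph{reversible} if some Galois
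automorphism negates an odd number of $x,y,z$ and fixes the rest.
\end{df}

Let $T\subset[0,1]^3$ be the tetrahedron defined by
\begin{equation}\label{tetra}
u+v+w\ge1,\qquad u+v-w\le1,\qquad u-v+w\le1,\qquad -u+v+w\le1.
\end{equation}
For fixed $v,w\in[0,1]$, these inequalities define the interval
\begin{equation}\label{fibre}
|1-v-w|\le u\le 1-|v-w|,\qquad\text{of length }2\min(\|v\|,\|w\|).
\end{equation}
We call a multiplier $k$ a \emph{witness} if $(\ev{ka},\ev{kb},\ev{kc})\in T$.

\begin{lemma}\label{test}
Let $(p,q,r)$ be admissible and let $k$ be a multiplier. Then:
\begin{enumerate}
\item $k$ is not a witness.
\item $\alpha+\beta+\gamma<1$.
\item If the triple is reversible, then
$\gamma\notin[\,|\alpha-\beta|,\alpha+\beta\,]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $D=D(a,b,c)$ as a function of three real variables. By \eqref{factor},
\[D(u,v,w)=4\bigl(\cos\pi u-\cos\pi|1-v-w|\bigr)
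\bigl(\cos\pi u-\cos\pi(1-|v-w|)\bigr),\]
so $D\le0$ on $T$ by \eqref{fibre}. The conjugate given by $k$ is
$D(\ev{ka},\ev{kb},\ev{kc})$, which proves (1).

This conjugate equals $D(\alpha,\beta,\gamma)$ or $D(1-\alpha,\beta,\gamma)$,
according to the sign of the conjugate of $xyz$. For a reversible triple, both
numbers are conjugates of $D$. By \eqref{fibre}, $(1-\alpha,\beta,\gamma)\in T$
exactly when $\alpha,\beta,\gamma$ satisfy the triangle inequalities. This
proves (3). If $\alpha+\beta+\gamma\ge1$, then the triangle inequalities hold,
as each term is at most $\frac12$, and also $(\alpha,\beta,\gamma)\in T$. This
proves (2).
\end{proof}

\section{Galois twists and problems in lower dimension}\label{sec:lower}

\subsection{Explicit multipliers}

\begin{lemma}\label{half}
Let $n\ge2$. The maximum of $\|k/n\|$ over all multipliers is $\frac14$,
$\frac16$, $\frac3{10}$ for $n=4,6,10$ respectively, and is at least $\frac13$
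for all other $n$.
\end{lemma}

\begin{proof}
The case $n=2$ is clear. Otherwise the maximum is attained at the odd one of
$(n\pm1)/2$ if $n$ is odd, at $n/2-1$ if $4\mid n$, and at $n/2-2$ if
$n\equiv2\bmod4$.
\end{proof}

\begin{lemma}\label{third}
Let finitely many positive integers $n$ have the same $3$-adic valuation $f$.
Put $s=\frac13$ if $f=0$, and $s=1$ otherwise. There is a multiplier $k$ with
$\ev{k/n}=\frac23\pm\frac sn$ for each $n$, the sign depending on $n$.
\end{lemma}

\begin{proof}
Let $L$ be their least common multiple. One of the numbers $2L/3\pm s$ is an
integer prime to $2L$. Since $L/n$ is prime to $3$, we have
$\ev{2L/(3n)}=\frac23$.
\end{proof}

\subsection{Twisting at the prime 3}

\begin{lemma}\label{twist}
Let the denominator of $t\in\Q$ have $3$-adic valuation $f\ge1$. Let $S$ be a
finite set of rational numbers whose denominators are not divisible by $3^f$.
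Starting from any multiplier $k$, and keeping $ks\bmod2$ fixed for all $s\in S$,
we can make $kt$ run over the following subset of $\R/2\Z$:
\begin{enumerate}
\item two points at distance $\frac23$, if $f=1$;
\item all three points of $kt+\frac23\Z$, if $f\ge2$;
\item a set meeting every closed arc of length $\frac49$, if $f\ge2$ and the
denominators in $S$ are prime to $3$.
\end{enumerate}
In particular, we can arrange that $\|kt\|\ge\frac16$, and that
$\|kt\|\ge\frac13$ if $f\ge2$.
\end{lemma}

\begin{proof}
Let $L$ be the least common denominator, so that $Lt$ is prime to $3$. Of the
integers $k+2jL/3$ with $j=0,1,2$, two are multipliers if $f=1$, and all three
are if $f\ge2$. For (3), use the integers $k+2jL/9$. They are multipliers except
possibly for $j$ in one class modulo $3$.
\end{proof}

When $9\mid N$, the \emph{three twists} of an element of $K$ are its conjugates
under the multipliers $1+2jN/3$, $j=0,1,2$. We will combine them using the
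identities
\begin{equation}\label{triple}
\sum_{j=0}^2 2\cos\pi(t+\tfrac{2j}3)=0,\qquad
\prod_{j=0}^2\bigl(x+2\cos\pi(t+\tfrac{2j}3)\bigr)=x^3-3x+2\cos3\pi t.
\end{equation}

\subsection{Two problems in dimension two}

Here $Y$ and $Z$ denote elements of $\Q/\Z$. The conjugates of the pair $(Y,Z)$
are the pairs $(kY,kZ)$ with $k$ prime to both orders. If $t\in\Q/\Z$ has order
$n$, then the mean of the conjugates of $\cos2\pi t$ is
\[m(t)=\mu(n)/\varphi(n).\]
A totally positive algebraic integer has norm at least $1$. By the inequality of
arithmetic and geometric means, the mean of its conjugates is also at least $1$.

\begin{lemma}\label{sum}
If $Y,Z\ne0$ and $2\cos2\pi Y+2\cos2\pi Z\gg0$, then the orders of $Y$ and $Z$
are $(4,6)$, $(6,6)$, $(6,10)$ or $(10,10)$, up to interchange. In the first
three cases the sum is always totally positive.
\end{lemma}

\begin{proof}
Taking means gives $m(Y)+m(Z)\ge\frac12$. For $t\neq0$, the value $m(t)$ is
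$\frac12$ for order $6$, is $\frac14$ for order $10$, and is at most $\frac16$
otherwise. So either both orders are $10$, or one element, say $Y$, has order
$6$. If $Y$ has order $6$, total positivity says precisely that
$\|kZ\|<\frac13$ for every conjugate. Now apply Lemma~\ref{half}.
\end{proof}

\begin{lemma}\label{product}
Let $Y\ne\pm Z$ have orders prime to $3$, and suppose that
\[P=(2\cos2\pi Y-1)(2\cos2\pi Z-1)\gg0.\]
Then either both orders lie in $\{2,4,5\}$, or, up to interchange, $Z$ has order
$14$ and $Y=\pm2Z$. In particular, $Y+Z$ and $Y-Z$ have the same order.
\end{lemma}

\begin{proof}
Call $t$ \emph{small} if $\|t\|<\frac16$. The hypothesis says that in each
conjugate pair, both members are small or neither is. An element of order prime
to $3$ has no small conjugate exactly when its order is $2$, $4$ or $5$. We may
therefore assume that neither order is in $\{2,4,5\}$. Let $L$ be the least
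common multiple of the orders. Let $i$ and $j$ be the $2$-adic valuations of the
orders of $Y$ and $Z$, labelled so that $i\le j$.

\emph{Case 1: $i<j$ and $j\ge2$.} Multiplication by $1+L/2$ sends each conjugate
pair $(Y',Z')$ to $(Y',Z'+\frac12)$. Applied to a pair of small elements, this
gives a contradiction.

\emph{Case 2: $i=j\ge1$.} If $j\ge2$, multiplication by $1+L/2$ acts on both
members by $t\mapsto t+\frac12$, and $t+\frac12$ is small exactly when
$\|t\|>\frac13$. If $j=1$, multiplication by $2+L/2$ acts by
$t\mapsto2t+\frac12$, and $2t+\frac12$ is small exactly when
$\frac16<\|t\|<\frac13$. Either way, $\|kY\|$ and $\|kZ\|$ always lie in the
same one of the intervals $[0,\frac16)$, $(\frac16,\frac13)$,
$(\frac13,\frac12]$. On each of these, $\|3t\|$ is an affine function of $\|t\|$
with slope $\pm3$. Hence
\[\bigl|\,\|3^nY\|-\|3^nZ\|\,\bigr|=3^n\bigl|\,\|Y\|-\|Z\|\,\bigr|
\qquad\text{for all }n\ge0.\]
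The left side is bounded, so $Y=\pm Z$, a contradiction.

\emph{Case 3: $i=0$ and $j=1$.} Multiplication by $2+L/2$ sends $(Y',Z')$ to
$(2Y',2Z'+\frac12)$. Since $Z'$ and $2Z'+\frac12$ are never both small, neither
are $Y'$ and $2Y'$. So the order of $Y$ is at most $12$, and hence is $7$ or
$11$. It follows that $Y'$ and $3Y'$ are never both small, so neither are $Z'$
and $3Z'$. Thus the order of $Z$ is at most $18$, and hence is $10$ or $14$. If
the orders were coprime, we could conjugate $Y$ and $Z$ independently and make
just one of them small. So the orders are $7$ and $14$. When $Z'=\frac1{14}$ we
must have $Y'=\pm\frac17$, and therefore $Y=\pm2Z$.

\emph{Case 4: $i=j=0$.} If $Z=\pm2Y$, then the double of every small conjugate
of $Y$ is again a small conjugate, which forces $Y=Z=0$. So the four elements
$Y\pm Z$ and $2Y\pm Z$ are non-zero. Their orders are prime to $6$, so each has
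$m\le1/\varphi(35)=\frac1{24}$. The number
\[(2\cos2\pi Y+2)P=(2\cos2\pi Y+2\cos4\pi Y)(2\cos2\pi Z-1)\]
is a totally positive algebraic integer. Taking its mean, and using
$m(2Y)=m(Y)$, gives
\begin{equation}\label{mean}
1\le2\bigl(m(Y+Z)+m(Y-Z)+m(2Y+Z)+m(2Y-Z)\bigr)-4m(Y).
\end{equation}
Hence $m(Y)\le-\frac16$. As order $5$ is excluded, $Y$ has order $7$. By symmetry
so does $Z$. But then the right side of \eqref{mean} is $-\frac23$, a
contradiction.

For the last assertion, note that the possible pairs of orders are $(2,4)$,
$(2,5)$, $(4,5)$, $(5,5)$ and $(7,14)$. Both of $Y\pm Z$ then have order $4$,
$10$, $20$, $5$ and $14$ respectively.
\end{proof}

\section{The Hilbert series}\label{sec:hilbert}

\begin{lemma}\label{right}
The admissible triples with an entry $2$ or with a repeated entry are the first
seven triples of the Hilbert series.
\end{lemma}

\begin{proof}
For the triples $(2,q,r)$ and $(p,q,q)$ we have, respectively,
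\[D=2\cos\frac{2\pi}q+2\cos\frac{2\pi}r,\qquad
D=(2+x)\Bigl(2\cos\frac{2\pi}{2p}+2\cos\frac{2\pi}q\Bigr).\]
Here $2+x\gg0$, while $4\cos(2\pi/10)$ has a negative conjugate. By
Lemma~\ref{sum}, the triple is admissible exactly when $(q,r)$, respectively
$(2p,q)$, is $(4,6)$, $(6,6)$ or $(6,10)$ up to interchange.
\end{proof}

\begin{lemma}\label{scalene}
The last four triples of the Hilbert series are admissible.
\end{lemma}

\begin{proof}
Each has $a=b+c$, so \eqref{factor} becomes $D=2xyz\ne0$. Three of them are
$(2g,3g,6g)$ with $g=2,3,7$. For these, the conjugates of $D$ are the values of
$16\cos3\pi t\,\cos2\pi t\,\cos\pi t$ at $t=k/(6g)$. This function is even, has
period $1$, and is negative on $[0,\frac12]$ only for $\frac16<t<\frac14$. For
$g=2,3,7$, no integer strictly between $g$ and $3g/2$ is prime to $6g$.

For $(6,10,15)$, the conjugate of $xyz$ depends only on $\pm k\bmod30$. For
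$k=1,7,11,13$, the three factors have signs $(+,+,+)$, $(-,-,+)$, $(+,-,-)$,
$(+,-,-)$.
\end{proof}

From now on, a \emph{counterexample} means an admissible triple outside the
Hilbert series. By Lemma~\ref{right}, its entries are distinct and at least $3$.

\section{The prime 2}\label{sec:two}

\begin{prop}\label{types}
Every counterexample has one of the following two types.
\begin{itemize}
\item[(I)] $N$ is even and $N/p+N/q+N/r$ is odd. Such a triple is reversible.
\item[(II)] One entry is odd and the other two are congruent to $2\bmod 4$.
\end{itemize}
\end{prop}

\begin{proof}
If $N$ is odd, let $k$ be the odd one of $(N\pm1)/2$. Then
$\|k/n\|=\frac12-\frac1{2n}\ge\frac13$ for each entry $n$, contrary to
Lemma~\ref{test}(2). So $N$ is even. The multiplier $1+N$ multiplies $x,y,z$ by
$(-1)^{N/p},(-1)^{N/q},(-1)^{N/r}$, so triples of type I are reversible.

If the triple is not of type I, the highest power of $2$ occurs in exactly two
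entries, say $q<r$. If that power is $2$, the triple has type II. Suppose instead
that $4\mid N$. Then $Na/2$ is an integer, and $N(b+c)/2$ and $N(b-c)/2$ are
integers of opposite parity. Write $\{\lambda,\nu\}=\{b+c,b-c\}$, where
$N\nu/2\equiv Na/2\bmod2$, and put $U=2\cos\pi\lambda$ and $V=2\cos\pi\nu$. The
multiplier $1+N/2$ sends $D=(x+U)(x+V)$ to $(x-U)(x+V)$. Multiplying these and
discarding the square, we find that
\[x^2-U^2=2\cos2\pi a+2\cos2\pi(\tfrac12-\lambda)\gg0.\]

Now $0<\lambda\le\frac14+\frac1{12}$, so Lemma~\ref{sum} gives $p\in\{4,6,10\}$
and $\lambda\in\{\frac13,\frac14,\frac15\}$. If $q=8$ then $r\ge24$, so any
$q\ge8$ gives $\lambda\le\frac16$. Therefore $q=4$, and $c=|\lambda-\frac14|$
gives $r\in\{12,20\}$. As $p\in\{6,10\}$, the triple is $(4,6,12)$, $(4,6,20)$,
$(4,10,12)$ or $(4,10,20)$. The first is in the Hilbert series. The others have
the witnesses $7$, $13$ and $3$ (see Appendix~\ref{app}).
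\end{proof}

In the next two sections, $3^f$ is the exact power of $3$ dividing $N$.

\section{The regime where the highest power of 3 is shared}\label{sec:shared}

\begin{prop}\label{shared}
There is no counterexample in which $3^f$ divides at least two entries.
\end{prop}

\subsection{Reduction to two angles}

Suppose first that $3^f$ divides all three entries and that no entry equals $3$.
This includes the case $f=0$. Take $k$ and $s$ from Lemma~\ref{third}. At
$(\frac23,\frac23,\frac23)$, each inequality in \eqref{tetra} holds with a margin
of at least $\frac13$. So $k$ is a witness provided that $s(a+b+c)\le\frac13$.
This is clear if $f=0$ or $f\ge2$. If $f=1$, it follows from
$\frac16+\frac1{12}+\frac1{15}<\frac13$.

We may therefore assume that $f\ge1$, that $3^f$ divides $q$ and $r$ with $q<r$,
and that either $3^f\nmid p$ or $p=3$. Exactly one of $N/q\pm N/r$ is divisible
by $3$. So we may write $\{\lambda,\nu\}=\{b+c,b-c\}$, where $3^f$ divides the
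denominator of $\lambda$ but not that of $\nu$. Thus
\[D=(x+U)(x+V),\qquad U=2\cos\pi\lambda,\quad V=2\cos\pi\nu.\]
Any multiplier congruent to $1\bmod 2N/3$ fixes $V$ and $x$. (If $p=3$, it fixes
$x$ because $x=1$.)

\subsection{The case \texorpdfstring{$f\ge2$}{f at least 2}}

By \eqref{triple}, the three twists of $D$ add up to $3x(x+V)$. Hence
$x(x+V)\gg0$, and multiplying by $D$ gives
\begin{equation}\label{xU}
x(x+U)\gg0.
\end{equation}
For a multiplier $k$, the conjugate of $x$ is $\pm2\cos\pi\alpha$. So \eqref{xU}
says that $k\lambda$ avoids a closed arc of length $2\alpha$ in $\R/2\Z$, centred
at $1$ or $0$ according to the sign. Apply Lemma~\ref{twist} with $t=\lambda$ and
$S=\{a\}$. Part (2) shows that $\alpha<\frac13$ for every $k$, so
$p\in\{4,6,10\}$ by Lemma~\ref{half}. If $p=4$ or $10$, part (3) shows that
$\alpha<\frac29$ for every $k$, which is false.

Hence $p=6$ and $x^3=3x$. Multiplying the three twists of \eqref{xU} gives
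\[x\cdot2\cos3\pi\lambda=2\cos2\pi Y+2\cos2\pi Z\gg0,\qquad
Z=\tfrac32\lambda-\tfrac1{12},\quad Y=Z+\tfrac16.\]
Since $0<\lambda\le\frac19+\frac1{18}$, we have $-\frac1{12}<Z\le\frac16$. If
$Z\ne0$, then both orders lie in $\{4,6,10\}$ by Lemma~\ref{sum}. This forces
$Z=\frac1{10}$ or $\frac16$, but then $Y$ has order $15$ or $3$. So $Z=0$, which
means that $\lambda=\frac1{18}$ and $f=2$. From $\lambda<2b$ we get $q=9$ or $18$,
and $c=|\lambda-b|$ leaves only $(6,9,18)$, which is in the Hilbert series.

\subsection{The case \texorpdfstring{$f=1$}{f=1}}

Put $q=3q_0$ and $r=3r_0$. Since $q_0<r_0$, the number
\begin{equation}\label{egypt}
3\lambda=\frac1{q_0}\pm\frac1{r_0}
\end{equation}
lies in $(0,\frac32]$ and is not an integer. Write $\lambda=\lambda_0\pm\frac23$,
where $\lambda_0$ has denominator prime to $3$, and put $w=2\cos\pi\lambda_0$. A
multiplier congruent to $1\bmod2N/3$ and to $-1\bmod3$ interchanges
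$\lambda_0+\frac23$ and $\lambda_0-\frac23$ modulo $2$. Multiplying $D$ by the
resulting conjugate and discarding $(x+V)^2$, we obtain
\begin{equation}\label{E}
x^2-xw+w^2-3=\bigl(2\cos\pi(a+\lambda_0)-1\bigr)
\bigl(2\cos\pi(a-\lambda_0)-1\bigr)\gg0.
\end{equation}

If $p=3$, the left side is $(w-2)(w+1)$, so all conjugates of $w$ are less than
$-1$. One of them is $2\cos(2\pi/n)$, where $n$ is the order of $\lambda_0/2$ in
$\Q/\Z$. So $n=2$, and $3\lambda$ is an integer, which is false.

Hence $3\nmid p$. Conjugate \eqref{E} by $3$, which is a multiplier for $a$ and
$\lambda_0$. As $3\lambda_0\equiv3\lambda\bmod2$, this shows that
Lemma~\ref{product} applies to
\[\{Y,Z\}=\bigl\{\tfrac32(a+\lambda),\ \tfrac32(a-\lambda)\bigr\}.\]
Indeed $Y\neq\pm Z$, because $Y+Z=3/p$ and $Y-Z=\pm3\lambda$ are not integers.

Both $Y$ and $Z$ have the form $\frac3{2N}(N/p\pm N/q\pm N/r)$. In type I, both
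orders are divisible by $4$. By Lemma~\ref{product} both then equal $4$, which
contradicts $Y\ne\pm Z$. So the triple has type II. Then neither order is
divisible by $4$, and $q_0$ is divisible by neither $3$ nor $4$. Note that $p$ is
the order of $Y+Z$, and that $\pm3\lambda\equiv2Z-3/p\bmod2$. Up to interchanging
$Y$ and $Z$, Lemma~\ref{product} leaves two possibilities.
\begin{enumerate}
\item $Z=\frac12$ and $Y$ has order $5$. Then $p=10$ and
$\pm3\lambda\equiv\frac7{10}\bmod 2$.
\item $Y=\pm2Z$, and $Z$ has order $p\in\{5,14\}$. From $Y+Z=3/p$ we get $Z=1/p$
or $Z=-3/p$. So $\pm3\lambda\equiv1/p$ or $9/p\bmod2$.
\end{enumerate}
Thus $(p,3\lambda)$ is one of
\[(5,\tfrac15),\quad(14,\tfrac1{14}),\quad(10,\tfrac7{10}),\quad
(10,\tfrac{13}{10}),\quad(14,\tfrac9{14}),\quad(14,\tfrac{19}{14}).\]

It remains to solve \eqref{egypt}, in which $q_0<2/(3\lambda)$. In the last four
cases $q_0$ is $1$ or $2$, and the only solutions are
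$\frac7{10}=\frac12+\frac15$ and $\frac9{14}=\frac12+\frac17$. In the first two
cases $q_0<2p$ and $r_0=pq_0/|q_0-p|$, so $q_0-p$ divides $p^2$. After removing
multiples of $3$ and $4$, nothing is left for $p=5$, and $q_0=7,10,13$ are left
for $p=14$. The resulting triples are
\[(6,10,15),\quad(14,21,42),\quad(6,14,21),\quad(14,30,105),\quad(14,39,546).\]
The first two are in the Hilbert series. The others have the witnesses $5$, $23$
and $31$ (see Appendix~\ref{app}). This proves Proposition~\ref{shared}. \qed

\section{The regime where the highest power of 3 occurs once}\label{sec:single}

\begin{prop}\label{single}
There is no counterexample in which $3^f$ divides exactly one entry.
\end{prop}

Let that entry be $r$. Lemma~\ref{twist} allows us to move $kc$ while fixing $ka$
and $kb$ modulo $2$. We call this \emph{twisting $c$}.

\subsection{The case \texorpdfstring{$f=1$}{f=1}}

Here $p$ and $q$ are prime to $3$, so both are at least $4$.

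Suppose that the triple is reversible. Lemma~\ref{third} gives a multiplier with
$\alpha,\beta\in[\frac14,\frac5{12}]$. Twist $c$ so that $\gamma\ge\frac16$. Then
$|\alpha-\beta|\le\frac16\le\gamma\le\frac12\le\alpha+\beta$, contrary to
Lemma~\ref{test}(3). This excludes type I. It also excludes $r=6$, since then a
multiplier congruent to $1\bmod2N/3$ and to $-1\bmod3$ fixes $x,y$ and negates
$z=\sqrt3$.

Suppose that $r=3$. Then $D=(1+2\cos\pi(a+b))(1+2\cos\pi(a-b))$. Apply
Lemma~\ref{product} to $Y,Z=\frac12(1+a\pm b)$. It shows that $Y+Z=a$ and $Y-Z=b$
have the same order in $\Q/\Z$. So $p=q$, a contradiction.

We are left with type II and $r\ne3,6$. If $r$ is odd, then $r\ge15$ and
$p,q\ge10$. If $r$ is even, then $r\ge30$, the other even entry is at least $10$,
and the odd entry is at least $5$. Either way, $a+b+c\le\frac13$.

Put $L=N/3$, choose $j$ with $2jL\equiv-1\bmod3$, and let $k=(2jL+1)/3$. This
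integer is prime to $2L$, and
\[k(a,b,c)=\Bigl(\frac23\cdot\frac{jL}p,\ \frac23\cdot\frac{jL}q,\
\frac29\cdot\frac{jN}r\Bigr)+\frac13(a,b,c).\]
The integers $jL/p$, $jL/q$ and $jN/r$ are prime to $3$. Applying $\ev{\cdot}$ to
the first vector on the right therefore gives $(\frac23,\frac23,w)$, and the
three choices $j,j+3,j+6$ give $w=\frac29,\frac49,\frac89$ in some order. Two of
the corresponding integers $k,k+2L,k+4L$ are prime to $3$. So we may assume that
$k$ is a multiplier and that $w$ is $\frac49$ or $\frac89$. At these two points,
each inequality in \eqref{tetra} holds with a margin of at least $\frac19$. Since
$\frac13(a+b+c)\le\frac19$, the multiplier $k$ is a witness.

\subsection{The case \texorpdfstring{$f\ge2$}{f at least 2}, type I}

There is a multiplier with $\alpha,\beta\ge\frac16$. If $p$ and $q$ have the same
$3$-adic valuation, this follows from Lemma~\ref{third}, together with the fact
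that $\|k/3\|=\frac13$ for every multiplier. If $q$, say, has the larger
valuation, make $\alpha\ge\frac16$ by Lemma~\ref{half}, and then make
$\beta\ge\frac16$ by Lemma~\ref{twist} with $t=b$ and $S=\{a\}$.

The interval $I=[\,|\alpha-\beta|,\alpha+\beta\,]\subset[0,1]$ now has length at
least $\frac13$. After twisting $c$, we may assume that $kc\equiv t\bmod1$ with
$t\in I$. If $t\le\frac12$, then $\gamma=t$. If $t>\frac12$, then $\gamma=1-t$
and $|\alpha-\beta|\le1-\alpha-\beta\le\gamma<t$. In both cases $\gamma\in I$,
contrary to Lemma~\ref{test}(3).

\subsection{The case \texorpdfstring{$f\ge2$}{f at least 2}, type II}

Suppose first that $6$ is an entry, say $p=6$. By \eqref{factor} and
\eqref{triple}, the product of the three twists of $D$ is
\[2\cos3\pi(b+c)\cdot2\cos3\pi(b-c)=2\cos2\pi(3b)+2\cos2\pi(3c)\gg0.\]
One of $3b$ and $3c$ has odd order in $\Q/\Z$. By Lemma~\ref{sum}, one of them
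must therefore be zero, so $q=3$. Then $r\equiv18\bmod36$, and $k=r/3+1$ is a
multiplier congruent to $7\bmod12$. It gives the point
$(\frac56,\frac13,\frac13+c)\in T$, so it is a witness.

We may now assume that the even entries are at least $10$. Put $M=N/2$, which is
odd.

Suppose that the odd entry is $r$, or that it equals $3$. Take $k=M+2$, so that
$\|k/n\|=\frac12-\frac2n$ for each even entry $n$. The odd entry contributes at
least $\frac13$ to $\alpha+\beta+\gamma$, after twisting $c$ if that entry is
$r$. Unless the even entries are $10$ and $14$, we get
\[\alpha+\beta+\gamma\ge\tfrac13+1-\tfrac2{10}-\tfrac2{18}>1,\]
contrary to Lemma~\ref{test}(2). If $\{p,q\}=\{10,14\}$, then
$\min(\alpha,\beta)=\frac3{10}$. By \eqref{fibre} and the symmetry of $T$, the
$w$ with $(\ev{ka},\ev{kb},w)\in T$ form an interval of length $\frac35>\frac49$.
So Lemma~\ref{twist}(3) provides a witness.

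Finally, suppose that $r$ is even and that the odd entry, say $p$, is at least
$5$. Let $k$ be the odd one of $(M\pm1)/2$. Then
$\alpha=\frac12-\frac a2\ge\frac25$. Also $\beta=\frac14\pm\frac b2\ge\frac3{14}$,
where for $q=10$ the sign is $+$ because $k$ is odd. The number $kc$ is within
$c/2$ of an odd multiple of $\frac14$, so twisting $c$ gives
$\gamma\ge\frac5{12}-\frac c2\ge\frac7{18}$, as $r\ge18$. Hence
\[\alpha+\beta+\gamma\ge\tfrac25+\tfrac3{14}+\tfrac7{18}=\tfrac{316}{315}>1,\]
again contrary to Lemma~\ref{test}(2). This proves Proposition~\ref{single}. \qed

\section{Completing the proof}

\subsection{Proof of Theorem~\ref{positive}}

The eleven triples are admissible by Lemmas~\ref{right} and~\ref{scalene}. In any
triple, $3^f$ divides at least one entry, so Propositions~\ref{shared}
and~\ref{single} show that there is no counterexample. \qed

\subsection{Proof of Theorem~\ref{main}}

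We recall the standard description of $B$ (compare \cite[Thm~2]{WM}). The
preimage of $\Delta$ in $\SL_2(\R)$ is generated by elements $g,h$ such that
$g$, $h$, $gh$ have traces $x$, $y$, $-z$. The elements $\mathbf{i}=2g-x$ and
$\mathbf{j}=gh-hg$ of $B$ anticommute, and
\[\mathbf{i}^2=x^2-4,\qquad
\mathbf{j}^2=\operatorname{tr}(ghg^{-1}h^{-1})-2=D.\]
We have $D>0$ by \eqref{factor}, since $a+b+c<1$. So $B$ has Hilbert symbol
$(x^2-4,D)$ over $K$. As $x^2-4$ is totally negative, condition (6) says exactly
that $D\gg0$. Hence (6)$\Leftrightarrow$(1) by Theorem~\ref{positive}.

The implication (1)$\Rightarrow$(2) is \cite[Thm~1.1]{Curt}, which states that
each of the eleven groups has a matrix model over the ring of integers of its
trace field. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) and
(3)$\Rightarrow$(5)$\Rightarrow$(6) are immediate. If (4) holds, then $L$ contains
$K$ and $B\otimes_KL\cong M_2(L)$. Every real place of $K$ extends to a real
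place of $L$, so (6) follows. \qed

\appendix

\section{The six numerical checks}\label{app}

By \eqref{tetra}, a multiplier $k$ is a witness exactly when the three integers
$N\ev{ka}$, $N\ev{kb}$, $N\ev{kc}$ have sum at least $N$ and at most $N$ plus
twice their minimum. The table verifies this for the six witnesses quoted in
\S\ref{sec:two} and \S\ref{sec:shared}.

\begin{center}
\begin{tabular}{*6c}
\toprule
$(p,q,r)$ & $k$ & $N(\ev{ka},\ev{kb},\ev{kc})$ & $N$ & sum & $N+2\min$\\
\midrule
$(4,6,20)$    & $7$  & $(15,50,21)$   & $60$  & $86$  & $90$\\
$(4,10,12)$   & $13$ & $(45,42,55)$   & $60$  & $142$ & $144$\\
$(4,10,20)$   & $3$  & $(15,6,3)$     & $20$  & $24$  & $26$\\
$(6,14,21)$   & $5$  & $(35,15,10)$   & $42$  & $60$  & $62$\\
$(14,30,105)$ & $23$ & $(75,161,46)$  & $210$ & $282$ & $302$\\
$(14,39,546)$ & $31$ & $(117,434,31)$ & $546$ & $582$ & $608$\\
\bottomrule
\end{tabular}
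\end{center}

\end{document}
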